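\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\IM{{\rm Im\,}}
\def\RE{{\rm Re\,}}
\def\Log{{\rm Log\,}}
\def\wt#1{{\widetilde #1}}
\def\nt{\mathrel{\widehat{\to}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Products of Nevanlinna functions and the maximum principle]{Products of generalized Nevanlinna functions and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30E20; Secondary 30C80, 47B50}
\keywords{Generalized Nevanlinna function, symmetric rational function, canonical factorization, maximum principle}

\begin{document}

\begin{abstract}
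A theorem of Hassi and Wietsma determines when the product of a
generalized Nevanlinna function with a symmetric rational function is a
generalized Nevanlinna function, and gives the canonical factorization of
the product. A short proof of the complete theorem is presented. The new
rational factor is read off from the set where two Nevanlinna functions
are both negative, and the factorization is verified by one application
of the maximum principle. The argument extends to products in which
neither factor is rational.
\end{abstract}

\maketitle

\section{Introduction}

The Stieltjes functions of M.G.~Kre\u{\i}n are the functions $f$ for which
both $f(z)$ and $zf(z)$ lie in the Nevanlinna class $\cN$; see
\cite{KK74}. Conditions of this type were later imposed in the classes
$\cN_\kappa$ of generalized Nevanlinna functions, with multipliers of
degree one, by M.G.~Kre\u{\i}n and H.~Langer \cite{KL77}, by V.A.~Derkach
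and M.M.~Malamud \cite{DM91}, and by V.A.~Derkach \cite{Der95}; see also
\cite{KWW06}. S.~Hassi and H.L.~Wietsma \cite{HW13} allowed any symmetric
rational multiplier $r$ and studied the classes
\[
 \cN_\kappa^{\tilde\kappa}(r)=\{\,Q\in\cN_\kappa:\ rQ\in\cN_{\tilde\kappa}\,\}.
\]
Their main result, \cite[Theorem~4.9]{HW13}, states that $rQ$ is a
generalized Nevanlinna function exactly when $Q$ has only finitely many
singularities on the set where $r$ is negative, and it expresses the
canonical factorization of $rQ$ in terms of those of $r$ and $Q$. Products
with real rational functions were also considered later by A.~Dyachenko
and D.~Karp \cite[Theorem~3.19, Lemma~3.20]{DK21}.

In \cite{HW13} the necessity of the condition follows quickly from
Stieltjes inversion; the work lies in the sufficiency and in the
factorization. Integral representations are first derived for each type
of spectral gap (Sections~3.2 and~3.3 there). A multiplier of degree one
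is then treated by an analysis of cases and M\"obius transformations
(Lemma~4.6), and the poles in the gap are removed and restored one at a
time (Theorem~4.5). Finally, the Nevanlinna factor of $r$ is split into
suitably separated factors of degree one (Lemma~4.8), and induction is
applied.

The purpose of this note is to replace all of these steps by one
observation. Let $s_0$ and $Q_0$ be the Nevanlinna factors of $r$ and $Q$,
and assume the above condition. The argument of $s_0Q_0$ lies in
$[0,2\pi]$. Apart from finitely many points, its boundary values exceed
$\pi$ only on the set $F$ where $s_0$ and $Q_0$ are both negative, and
there they equal $2\pi$. Let $p$ be the rational function whose zeros and
poles are the right and left endpoints of the intervals of $F$. Division
by $p^2$ lowers the boundary argument by $2\pi$ on $F$ and leaves it
unchanged elsewhere, so that $s_0Q_0/p^2\in\cN$ by the maximum principle.
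No result of \cite{HW13} is used. Besides textbook function theory, the
proof needs only the canonical factorization of \cite{DHS99,DLLS00}, in
terms of which the theorem is stated and which concerns nonnegative
multipliers only.

The tools are not new. The study of products of Nevanlinna functions
through their arguments goes back to N.~Aronszajn and W.F.~Donoghue
\cite{AD56}; cf. also \cite[Appendix]{KN77}. Up to a constant, $p$ is a
finite Kre\u{\i}n product. Closest in method is the paper of H.~Bercovici
and D.~Timotin \cite[Theorems~4.2 and~5.1]{BT12}, where a single
Nevanlinna function is divided by the Kre\u{\i}n product of its negative
set, and where membership of a product in $\cN$ is checked by adding
angles. What is added here is the use of the square of the Kre\u{\i}n
product of the \emph{common} negative set of two functions, which gives
the theorem of Hassi and Wietsma at once. The operator realizations in
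\cite[Sections~5 and~6]{HW13} are a separate subject and are not
discussed.

Section~\ref{sec2} fixes the notation and lists the known facts that are
needed. In Section~\ref{sec31} the theorem is stated and proved.
Section~\ref{sec32}, on which that proof does not depend, contains the
extension to two nonrational factors.

\section{Preliminary results}\label{sec2}

Throughout, $\dC_+$ is the open upper half-plane. For $x\in\dR$ the symbols
$z\to x$ and $z\nt x$ denote unrestricted and nontangential approach from
$\dC_+$. A limit equals $\infty$ if the modulus tends to infinity.

\subsection{Nevanlinna functions and their arguments}
A function $f$ is \textit{symmetric} if $f(\bar z)=\overline{f(z)}$. For a
symmetric function $f$ meromorphic on $\dC\setminus\dR$, let $\sigma(f)$
be the set of real points to which $f$ has no holomorphic continuation. By
a zero of $f$ is always meant a point of holomorphy at which $f$ vanishes.

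The class $\cN$ consists of the symmetric functions $f$ holomorphic on
$\dC\setminus\dR$ with $\IM f\ge0$ on $\dC_+$. Let $f\in\cN$, $f\neq0$.
Then $f$ has no zeros in $\dC_+$, $-1/f\in\cN$, and $f$ has a holomorphic
logarithm on $\dC_+$ whose imaginary part $\arg f$ takes its values in
$[0,\pi]$. The following facts are standard consequences of the integral
representation of $f$; see \cite{Don74,KK74}.
\begin{enumerate}
\item[(N1)] The isolated points of $\sigma(f)$ are poles. As $x\in\dR$
increases, $f(x)$ changes from negative to positive at a zero, and from
positive to negative at a pole. In particular, an interval of holomorphy
contains at most one zero.
\item[(N2)] For every $x\in\dR$,
\[
 -\infty<\lim_{z\nt x}\,(z-x)f(z)\le0
 \quad\text{and}\quad
 0<\lim_{z\nt x}\frac{f(z)}{z-x}\le\infty .
\]
\end{enumerate}
The first limit in (N2) is minus the mass of the spectral measure at $x$,
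and the second assertion is the first one for $-1/f$.

Two classical principles will be applied to arguments. The \textit{maximum
principle} is used in Lindel\"of's form \cite[Lemma~I.1.1]{GM05}: if $u$
is bounded and harmonic on $\dC_+$ and, for all but finitely many
$x\in\dR$, the cluster values of $u(z)$ as $z\to x$ lie in $[m,M]$, then
$m\le u\le M$. The \textit{reflection principle}
\cite[Theorem~11.14]{Ru87} states that a holomorphic function on $\dC_+$
whose imaginary part tends to $0$ at every point of an open real interval
has a symmetric holomorphic continuation across that interval.

\subsection{The canonical factorization}
A symmetric function $Q$ meromorphic on $\dC\setminus\dR$ is a
\textit{generalized Nevanlinna function} of class $\cN_\kappa$ if the
kernel $(Q(z)-\overline{Q(w)})/(z-\bar w)$ has $\kappa<\infty$ negative
squares. Let $\cP$ be the multiplicative group of those quotients of monic
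real polynomials which are nonnegative on $\dR$ away from their poles. The
next result is quoted from \cite{DHS99,DLLS00}.

\begin{proposition}\label{canon}
A function $Q\neq0$ belongs to $\cN_\kappa$ if and only if $Q=\phi Q_0$,
where $Q_0\in\cN$ and $\phi\in\cP$ has degree $2\kappa$. A function has at
most one representation as a product of an element of $\cP$ and a nonzero
element of $\cN$.
\end{proposition}

This representation is the \textit{canonical factorization} of $Q$. The
kernel of a symmetric rational function $r\neq0$ has finite rank, so $r$
has a canonical factorization $r=\psi s_0$, in which $s_0\in\cN$ is
rational.

\section{Products of generalized Nevanlinna functions}\label{sec3}

\subsection{The case of a symmetric rational multiplier}\label{sec31}
Let $s_0,Q_0\in\cN$ be nonzero, with $s_0$ rational. Following
\cite{HW13}, attach to a finite zero $a$ and a finite pole $b$ of $s_0$
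the numbers
\begin{equation}\label{expo}
\begin{split}
 \pi_a(s_0Q_0)&=
 \begin{cases}
 0,& 0<\lim_{z\nt a}s_0(z)Q_0(z)/(z-a)\le\infty,\\
 1,& -\infty<\lim_{z\nt a}s_0(z)Q_0(z)/(z-a)\le0,
 \end{cases}\\
 \kappa_b(s_0Q_0)&=
 \begin{cases}
 0,& -\infty<\lim_{z\nt b}\,(z-b)s_0(z)Q_0(z)\le0,\\
 1,& 0<\lim_{z\nt b}\,(z-b)s_0(z)Q_0(z)\le\infty.
 \end{cases}
\end{split}
\end{equation}
The existence of these limits, under the conditions of the theorem, is
obtained in the course of its proof.

\begin{theorem}[{\cite[Theorem~4.9]{HW13}}]\label{main}
Let $Q\in\cN_\kappa$ and the symmetric rational function $r$ be nonzero,
with canonical factorizations $Q=\phi Q_0$ and $r=\psi s_0$. Each of the
following conditions implies the other two:
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item $rQ\in\cN_{\tilde\kappa}$ for some $\tilde\kappa$;
\item $0\le r\le\infty$ on $\sigma(Q)$, apart from finitely many poles of $Q$;
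\item $0\le r\le\infty$ on $\sigma(Q_0)$, apart from finitely many poles of $Q_0$.
\end{enumerate}
Suppose that they hold. Let $a_i$ and $b_i$ be the finite zeros and poles
of $s_0$, let $\alpha_i$ and $\beta_i$ be the zeros and poles of $Q_0$ in
\[
 E=\{\,x\in\dR:\ -\infty<s_0(x)<0\,\},
\]
which are finite in number, and put
\[
 \wt\psi(z)=
 \frac{\prod_i(z-a_i)^{2\pi_{a_i}(s_0Q_0)}\prod_i(z-\alpha_i)^2}
      {\prod_i(z-b_i)^{2\kappa_{b_i}(s_0Q_0)}\prod_i(z-\beta_i)^2},
 \qquad
 \wt Q_0=\frac{s_0Q_0}{\wt\psi}.
\]
Then $\wt Q_0\in\cN$, the function $s_0Q_0$ belongs to $\cN_{\kappa_0}$
with $2\kappa_0=\deg\wt\psi$, and $rQ$ has the canonical factorization
$rQ=(\phi\psi\wt\psi)\,\wt Q_0$. In particular,
$2\tilde\kappa=\deg(\phi\psi\wt\psi)$.
\end{theorem}

\begin{proof}
The set $E$ is a finite union of open intervals. It differs from the open
set $\{x\in\dR:-\infty<r(x)<0\}$ by finitely many points, and so does
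$\sigma(Q)$ from $\sigma(Q_0)$. By (N1), isolated singularities of $Q_0$,
and hence of $Q$, are poles. Therefore each of (ii) and (iii) is
equivalent to the condition
\begin{equation}\label{fin}
 \sigma(Q_0)\cap E\ \text{ is finite}.
\end{equation}

(i) $\Rightarrow$ \eqref{fin} Let $rQ=\phi_1Q_1$ be the canonical
factorization. Then $Q_1=\chi Q_0$ with the rational function
$\chi=s_0\phi\psi/\phi_1$, so $v=\arg Q_1-\arg Q_0$ is a continuous
argument of $\chi$ on $\dC_+$ with values in $[-\pi,\pi]$. All but
finitely many $x\in E$ satisfy $-\infty<\chi(x)<0$. Around such a point
take a disc $D$ on which $\chi$ is holomorphic and $\RE\chi<0$. On
$D\cap\dC_+$ the function $v$ has no zeros and thus has constant sign.
Hence either $v\to\pi$ at all points of $D\cap\dR$, or $v\to-\pi$ at all
of them. Since $\arg Q_0$ and $\arg Q_1$ lie in $[0,\pi]$, this forces
$\arg Q_0\to0$ or $\arg Q_0\to\pi$, respectively. Reflection of $\log Q_0$
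or of $\log Q_0-i\pi$ gives $x\notin\sigma(Q_0)$.

\eqref{fin} $\Rightarrow$ (i) By \eqref{fin} and (N1), $Q_0$ is
meromorphic on $E$ with finitely many poles and zeros. Hence the open set
\[
 F=\{\,x\in E:\ -\infty<Q_0(x)<0\,\}
\]
has finitely many components $(c_j,d_j)$. Define
\begin{equation}\label{ptheta}
 p(z)=\frac{\prod_{d_j\in\dR}(z-d_j)}{\prod_{c_j\in\dR}(z-c_j)},
 \qquad
 \theta(z)=\sum_j\bigl(\arg(z-d_j)-\arg(z-c_j)\bigr),
\end{equation}
where $\arg(z-t)$, $z\in\dC_+$, is read as $0$ for $t=-\infty$ and as
$\pi$ for $t=+\infty$. Then $2\theta$ is an argument of $p^2$, and
$\theta$ tends to $\pi$ on $F$ and to $0$ on $\dR\setminus\overline F$.
Consequently
\[
 u=\arg s_0+\arg Q_0-2\theta
\]
is a bounded harmonic argument of $G=s_0Q_0/p^2$ on $\dC_+$. All but
finitely many $x\in\dR$ belong to one of the rows of the following table,
which lists the cluster values as $z\to x$:
\[
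\begin{array}{l|ccc|c}
 & \arg s_0 & \arg Q_0 & 2\theta & u\\ \hline
 s_0(x)>0 & 0 & \text{in }[0,\pi] & 0 & \text{in }[0,\pi]\\
 s_0(x)<0,\ Q_0(x)>0 & \pi & 0 & 0 & \pi\\
 s_0(x)<0,\ Q_0(x)<0 & \pi & \pi & 2\pi & 0
\end{array}
\]
The maximum principle gives $0\le u\le\pi$, that is, $G\in\cN$. Since
$p^2\in\cP$, Proposition~\ref{canon} shows that
\[
 s_0Q_0=p^2G \quad\text{and}\quad rQ=(\phi\psi p^2)\,G
\]
are generalized Nevanlinna functions, written in their canonical
factorizations.

It remains to check that $p^2=\wt\psi$. Every finite endpoint of a
component of $F$ is one of the distinct points $a_i,b_i,\alpha_i,\beta_i$.
By the sign rule in (N1), applied to $s_0$ and to $Q_0$, the zeros
$a_i,\alpha_i$ can only be right endpoints, the poles $b_i,\beta_i$ can
only be left endpoints, and all the $\alpha_i$ and $\beta_i$ do occur.
Thus
\[
 p(z)=\frac{\prod_i(z-a_i)^{k_i}\prod_i(z-\alpha_i)}
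           {\prod_i(z-b_i)^{l_i}\prod_i(z-\beta_i)},
 \qquad k_i,l_i\in\{0,1\}.
\]
Up to factors with a finite positive limit at $a_i$ and $b_i$,
respectively, the functions $s_0Q_0/(z-a_i)$ and $(z-b_i)s_0Q_0$ therefore
equal
\[
 (z-a_i)^{2k_i-1}G(z)\quad\text{and}\quad(z-b_i)^{1-2l_i}G(z).
\]
Now (N2), applied to $G$, shows that the limits in \eqref{expo} exist and
that $k_i=\pi_{a_i}(s_0Q_0)$ and $l_i=\kappa_{b_i}(s_0Q_0)$. Hence
$p^2=\wt\psi$ and $G=\wt Q_0$.
\end{proof}

\begin{remark}
In \cite{HW13} the point $\infty$ may also belong to the spectrum. This
does not alter (ii) or (iii). Indeed, if $-\infty<r(\infty)<0$, then
\eqref{fin} makes $\sigma(Q_0)$ bounded. By the integral representation,
$Q_0$ and $Q$ are then meromorphic at $\infty$, so at most one exceptional
pole is added. Nor does it matter whether the finitely many nonreal poles
of $Q$ are counted in its spectrum.
\end{remark}

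\begin{example}
Let $Q(z)=\Log z$ and $r(z)=(z-2)/z$, both of which lie in $\cN$. Then
$E=(0,2)$, $F=(0,1)$, and $p(z)=(z-1)/z$. Hence $rQ\in\cN_1$, with the
canonical factorization
\[
 \frac{z-2}{z}\,\Log z=\frac{(z-1)^2}{z^2}\cdot\frac{z(z-2)\,\Log z}{(z-1)^2}.
\]
\end{example}

\subsection{The case of two arbitrary factors}\label{sec32}
Since the proof never splits $s_0$ into factors of degree one, it applies
to nonrational multipliers as well. By Proposition~\ref{canon}, the
product of two nonzero generalized Nevanlinna functions is again one if
and only if the product of their Nevanlinna factors is. It is thus enough
to consider two functions in $\cN$.

\begin{proposition}\label{two}
Let $f,g\in\cN$ be nonzero, and let $F$ be the set of real points at which
both are holomorphic and negative. Then $fg$ is a generalized Nevanlinna
function if and only if $F$ has finitely many components and
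\begin{equation}\label{angle}
 \limsup_{z\to x}\,\bigl(\arg f(z)+\arg g(z)\bigr)\le\pi
\end{equation}
for all but finitely many $x\in\dR\setminus F$. In that case its canonical
factorization is $p^2\cdot(fg/p^2)$, with $p$ formed from $F$ as in
\eqref{ptheta}.
\end{proposition}

\begin{proof}
If the conditions hold, then the maximum principle for
$\arg f+\arg g-2\theta$ gives $fg/p^2\in\cN$ as before, and
Proposition~\ref{canon} applies.

Conversely, let $fg=\chi h$ with $\chi\in\cP$ and $h\in\cN$. Then
$v=\arg f+\arg g-\arg h$ is a continuous argument of $\chi$ on $\dC_+$
with values in $[-\pi,2\pi]$. The real zeros and poles of $\chi$ divide
$\dR$ into finitely many open intervals $I$. On each of them $\chi>0$, so
$v$ has the constant boundary value $0$ or $2\pi$. If the value is $2\pi$,
then $\arg f$ and $\arg g$ tend to $\pi$ on $I$, and $I\subset F$ by
reflection. If it is $0$, then $\arg h\le\pi$ yields \eqref{angle} on $I$,
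and hence $I\cap F=\emptyset$. This proves both conditions.
\end{proof}

\end{document}
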